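\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Var}{\operatorname{Var}}

\title{Heavy traffic in queueing networks with several shared servers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider open networks of polling stations. Each station has one server, which visits the queues of that station cyclically and incurs switch-over times. In heavy traffic the queue lengths oscillate on the same scale as the workloads, so the theory based on state-space collapse does not apply. Reiman and Wein conjectured in 1999 that a time-scale decomposition holds instead, for two customer classes passing through a line of equally loaded exhaustive stations. We prove this conjecture for any number of stations, at process level and in steady state. Each cycle locks to an integer multiple of the upstream cycle, and sojourn times are uniform given the workloads. We also find the heavy-traffic limit of all two-layer networks, with any numbers of stations and queues, gated or exhaustive service, and Markovian routing. The workloads converge to a reflected diffusion in a cone. Its drift, which is discontinuous in general, is determined by the rotation number of a forced fluid model.

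\bigskip\noindent\textbf{Keywords:} queueing network, polling, heavy traffic, averaging principle, sojourn times, rotation number

\bigskip\noindent\textbf{Mathematics Subject Classification:} 60K25, 60F17, 90B22
\end{abstract}

\section{Introduction}

The subject of this paper is a network in which every server is shared by several queues. A server and its queues form a \emph{station}. The server attends its queues in cyclic order and needs a switch-over time to move between them. After service a customer may join a queue of the same station, move to a later station, or leave. The case of one station is the network of Sidi, Levy and Fuhrmann \cite{SLF}. Boon, Van der Mei and Winands \cite{BMW} found its waiting-time distributions under Poisson arrivals, and named heavy traffic as a direction for further work. With several stations the model describes, for instance, a production line in which every machine needs a setup between products. The branching structure used in \cite{BMW} is then lost.

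Heavy-traffic theorems for multiclass networks usually rest on state-space collapse \cite{Bramson,Williams}: the queue lengths are asymptotically a function of the workloads. Polling stations do not have this property. For one station with two queues, Coffman, Puhalskii and Reiman \cite{CPR95,CPR98} proved a substitute, the \emph{averaging principle}. The workload moves slowly, as a Bessel-type diffusion, while the queue lengths run quickly through a deterministic cycle. Jennings \cite{J10} treated one station with many queues and no switch-over times, and Van der Mei \cite{vdM} obtained steady-state limits for Poisson arrivals. For the network of \cite{BMW} with renewal arrivals, the principle is conjectured in \cite{BMW17}.

Much less is known about several stations. Reiman and Wein \cite{RW} considered two classes in a line of exhaustive stations with setup times and identical loads. They conjectured that the time-scale decomposition extends to the whole line, and computed sojourn times under that conjecture. The closest theorem known to us is due to Jennings \cite{J08}. For two classes, two stations and \emph{no} switch-over times, he showed that the workloads converge to a Brownian motion in a wedge. In that case the workloads do not depend on how the second server divides its time. Switch-over times remove this simplification, and so does any question about individual customers. For such systems one has had to rely on approximations \cite{SK}.

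We prove two limit theorems. Both hold from an empty start and in steady state, with renewal arrivals and finite second moments.
\begin{itemize}
\item Theorem \ref{thm:line} gives the conjecture of Reiman and Wein a precise form and proves it, for any number of stations. It covers workloads, queue lengths and sojourn times. The fluid picture for this model goes back to \cite{RW}; our contribution is the proof that the network follows it.
\item Theorem \ref{thm:layer} gives the workload limit and an averaging principle for every \emph{two-layer} network. The numbers of stations and queues, the division of the load over the queues, and the routing inside a station are arbitrary. In particular it covers any two networks of the type in \cite{BMW} placed in series.
\end{itemize}
The main idea is to avoid solving the fluid model of a downstream station, which can have several attractors. The workload depends only on the number of cycles per unit time. We show that this frequency is well defined and decreases with the workload, and this monotonicity identifies the limit. Sojourn times need more. The fluid model of the line has a second periodic orbit, with the same workloads but different sojourn times, and we exclude it by a probabilistic argument.

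Section \ref{sec:model} describes the model. Section \ref{sec:one} shows how to add one station to a network whose limit is known. This is applied to two-layer networks in Section \ref{sec:layer} and to lines in Section \ref{sec:line}. Section \ref{sec:ex} contains examples, and Section \ref{sec:disc} discusses the method and its limits.

\section{Model description and notation}\label{sec:model}

There are $J$ stations. Station $j$ has a finite set $\K_j$ of at least two first-come-first-served queues, each with gated or exhaustive service. External customers arrive at queue $k$ in a stationary renewal process $E_k$ of rate $\lambda_k\ge0$. The service requirements at queue $k$ are distributed as $B_k$, with mean $b_k>0$. After service a customer joins queue $l$ with probability $p_{k,l}$ and leaves with probability $p_{k,0}$. Every customer eventually leaves, and none moves to a station with a lower index.

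The switch-over times in one cycle of server $j$ have total mean $r_j\ge0$. When its station is empty, a server either keeps cycling or waits for an arrival; it waits if $r_j=0$. Interarrival times, service requirements, routing decisions and switch-over times form independent i.i.d.\ sequences with finite variances.

Let $\gamma_k=\lambda_k+\sum_i\gamma_ip_{i,k}$ and $\rho_k=\gamma_kb_k$. We assume that $\rho_k>0$ for all $k$ and $\sum_{k\in\K_j}\rho_k=1$ for all $j$. Server $j$ works at speed $1+\e\theta_j$, where $\theta_j>0$. Heavy traffic means $\e\downarrow0$. The network is empty at time $0$.

\paragraph{Workloads.}
The \emph{content} $q_k(t)$ of queue $k$ is $b_k$ times the number of customers in it. Let $T_k(t)$ be the work done at queue $k$ by time $t$, and $D_{k,l}(t)$ the number of transitions from $k$ to $l$, including $l=0$. Let $N_j(t)$ be the number of completed cycles of server $j$, and $\zeta_j(t)$ its total switch-over time minus $r_jN_j(t)$. The \emph{noise} $\eta(t)$ is the vector with components
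\[
E_k(t)-\lambda_kt,\qquad D_{k,l}(t)-p_{k,l}T_k(t)/b_k,\qquad \zeta_j(t).
\]
Put $\alpha_k=\lambda_kb_k$ and $\Pi=(p_{k,l}b_l/b_k)_{k,l}$. Then $\Pi$ has spectral radius below one, $\alpha=(I-\Pi^\top)\rho$, and
\begin{equation}\label{eq:bal}
q(t)=\alpha t-(I-\Pi^\top)T(t)+\xi(t),
\end{equation}
where $\xi$ is a linear function of $\eta$.

Let $m_j=(I-\Pi)^{-1}1_{\K_j}$, and let $\bar m$ be the largest entry of these vectors. A customer in queue $k$ still needs a mean amount $m_{j,k}b_k$ of work from server $j$. The \emph{workload} of this server is
\[
Z_j=m_j\cdot q=V_j+Y_j,
\]
where $V_j$ is the contribution of $\K_j$ and $Y_j$ that of earlier stations. Note that $Y_j\le\bar m\sum_{i<j}Z_i$. The capacity lost by server $j$ is the nondecreasing process $K_j(t)=(1+\e\theta_j)t-\sum_{k\in\K_j}T_k(t)$.

\paragraph{Scaling.}
We observe the network around a time $t_\e$, in one of two regimes. In the \emph{transient} regime $t_\e=0$ and the time set is $\II=[0,\infty)$. In the \emph{steady-state} regime $\e^2t_\e\to\infty$ and $\II=\R$. Since $t_\e$ may grow arbitrarily fast, limits in the second regime are also limits of the long-run distributions, whenever these exist.

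For $F=q,Z,V,Y$ put $F^\e(t)=\e F(t_\e+t/\e^2)$. For the cumulative processes $F=\eta,\xi,\zeta,N,K$ we also subtract $\e F(t_\e)$. With $X^\e_j=m_j\cdot\xi^\e$, equation \eqref{eq:bal} gives
\begin{equation}\label{eq:Z}
Z^\e_j(t)=Z_j^\e(0)+X^\e_j(t)-\theta_jt+K^\e_j(t).
\end{equation}
Let $\tau_k=(m_{j,k}b_k)_{j\le J}$ and $\tau_0=0$. Let $s_k^2$ be the squared coefficient of variation of the interarrival times, $l(k)$ the random destination after queue $k$, and $e_j$ the $j$th unit vector. We assume that
\[
\Gamma=\sum_k\lambda_ks_k^2\,\tau_k\tau_k^\top+\sum_j\sum_{k\in\K_j}\gamma_k\operatorname{Cov}\big(\tau_{l(k)}+B_ke_j\big)
\]
is nonsingular. This holds if every station has a queue with non-constant service requirements. Let $X$ be a driftless Brownian motion on $\II$ with covariance $\Gamma$ and $X(0)=0$. Processes converge in the topology of uniform convergence on compact intervals, and $C$ denotes a constant that may change from line to line.

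\section{Adding one station}\label{sec:one}

\subsection{Bounds on the workloads}

Suppose that $V_j^\e\ge x>0$ on $[s,t]$, and write $\Delta$ for increments over this interval. A complete cycle serves every customer who is at the station when it begins. Comparing the number of services with the work done, we get
\begin{equation}\label{eq:count}
\Delta K^\e_j=(1+\e\theta_j)(r_j\Delta N^\e_j+\Delta\zeta_j^\e),\qquad
\Delta N_j^\e\le\e+\frac{\bar m}{x}\big((1+\e\theta_j)(t-s)+C\e\|\Delta\eta^\e\|\big).
\end{equation}

\begin{proposition}\label{prop:bounds}
In both regimes the following hold.
\begin{enumerate}
\item[(a)] The processes $\eta^\e$ are tight with continuous limits, and the random variables $H^\e=\sup_t\|\eta^\e(t)\|/(1+|t|)^{3/4}$ are tight.
\item[(b)] For a fixed increasing function $\Phi$, we have $Z_j^\e(t)\le\Phi(H^\e)(1+|t|)^{3/4}$ for all $j$ and $t$.
\item[(c)] $X^\e\Rightarrow X$ and $\zeta^\e\Rightarrow0$.
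\end{enumerate}
\end{proposition}

\begin{proof}
(a) Fix an unscaled time $s$. The expected number of services that start at queue $k$ in a unit interval is bounded. The residual requirement of the service in progress at $s$ therefore has mean at most $C\sum_{n\ge0}\E(B_k-n)^+<\infty$, uniformly in $s$ and $\e\le1$. The same applies to switch-over and interarrival times.

Apart from these residuals and bounded terms, $\eta(s+\cdot)-\eta(s)$ is made up of centred renewal--reward processes. They are independent of each other and of the past, and each runs on a clock of bounded speed. Donsker's theorem gives the first claim. Doob's inequality and Wald's identity give
\[
\P\Big(\sup_{u\le L}\|\eta(s+u)-\eta(s)\|>x\Big)\le C(1+L)/x^2+C/x .
\]
Apply this to the scaled windows $[-2^n,2^n]$, cut off at the start of the network, with $x=A2^{3n/4}/\e$. The sum over $n\ge0$ is at most $C/A^2+C/A$, which gives the second claim.

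(b) We use induction on $j$. Choose $x\ge1$ so large that \eqref{eq:count} gives $\Delta K_j^\e\le\frac12\theta_j(t-s)+C(1+\|\Delta\eta^\e\|)$. Given $t$, let $s$ be the supremum of the times $u\le t$ with $V_j^\e(u)<x$. By \eqref{eq:Z}, taking left limits at $s$ if necessary,
\[
Z_j^\e(t)\le x+Y^\e_j(s)+C\big(1+\|\eta^\e(t)-\eta^\e(s)\|\big)-\tfrac12\theta_j(t-s).
\]
Bound $Y_j^\e(s)$ by the induction hypothesis, use $(1+|s|)^{3/4}\le(1+|t|)^{3/4}+(t-s)^{3/4}$, and maximise over $t-s$.

(c) By (a) and (b), $q^\e$ and $K^\e$ are stochastically bounded on compact intervals. Hence \eqref{eq:bal} gives $\e^2(T(t_\e+t/\e^2)-T(t_\e))\Rightarrow\rho t$, and the time spent on switch-overs is $o(\e^{-2})$. The claim follows from the renewal--reward central limit theorem and a random time change.
\end{proof}

It suffices to identify the limits along a further subsequence of an arbitrary sequence $\e\to0$. By Skorokhod's representation we may assume that $\eta^\e$ and $H^\e$ converge almost surely, and that the whole network is defined on the same probability space. Section \ref{sec:line} adds countably many other tight random elements to this representation. From now on we mostly argue for a fixed sample point.

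\subsection{Local limits}

Let $s$ be an interior point of $\II$ and let $s_\e\to s$. Consider $q^\e(s_\e+\e u)$ as a function of the \emph{fast time} $u\in\R$, together with $\e$ times the increments of $T$ from $u=0$. The latter are uniformly Lipschitz, and the increments of $\eta^\e$ vanish on bounded sets of fast time. Along subsequences we therefore obtain limits $(\bar q,\bar T)$ with
\begin{equation}\label{eq:local}
\bar q(u)=\bar q(0)+\alpha u-(I-\Pi^\top)\bar T(u),\qquad u\in\R .
\end{equation}
We call these \emph{local limits at $s$}. By Proposition \ref{prop:bounds}(b), $\bar q$ and $\bar T(u)-\rho u$ are bounded on $\R$.

Suppose that $Z_j^\e$ converges to a continuous $Z_j$, and that $V_j^\e$ stays bounded away from zero near $s$. Then $m_j\cdot\bar q\equiv Z_j(s)$, and server $j$ loses no capacity in the local limit. Its visits have bounded fast length, because $\bar T(u)-\rho u$ is bounded and the station has at least two queues. Its cycles have fast length bounded below, by \eqref{eq:count}. Along a further subsequence the visit epochs thus converge, and the limit obeys the \emph{visit rules}:
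\begin{quote}
The queues are visited cyclically and served at unit rate. The length of a gated visit is the content of the queue when the visit begins. An exhaustive visit ends with zero content.
\end{quote}
An exhaustive visit need not end at the \emph{first} zero of the content. This will matter in Section \ref{sec:line}.

Let $\U$ be the set of queues at stations $1,\dots,j-1$. Write $\Pi_\U$, $\Pi_{\U j}$ and $\Pi_j$ for the corresponding blocks of $\Pi$, and put
\[
y(u)=\Pi_{\U j}^\top(I-\Pi_\U^\top)^{-1}\bar q_\U(u),\qquad
\beta=(I-\Pi_j)^{-1}1,\qquad \bar\alpha=(I-\Pi_j^\top)\rho_{\K_j}.
\]
Then $\beta\cdot y$ is the local limit of $Y_j^\e$. By \eqref{eq:local}, $\bar\alpha u-y(u)$ is the cumulative input to station $j$ up to a constant, so it is nondecreasing.

Fix a strictly positive vector $v$ with $\beta\cdot v=1$, and write $\langle x\rangle=\sum_kx_k$ and $z=Z_j(s)$. Let
\[
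x(u)=\bar T_{\K_j}(u)-(I-\Pi_j^\top)^{-1}\big(\bar q_{\K_j}(0)+y(0)-zv\big).
\]
Then $\langle x(u)\rangle=u$, and the contents at station $j$ are $g(x(u))$, where
\begin{equation}\label{eq:g}
g(x)=zv+\bar\alpha\langle x\rangle-y(\langle x\rangle)-(I-\Pi_j^\top)x .
\end{equation}

\subsection{The cycle frequency}

A \emph{pattern} is a family of functions $y_\varphi(u)=G(\varphi+u\omega)$, indexed by a \emph{phase} $\varphi$ in a torus $\R^d/\mathbb Z^d$. Here $G$ is continuous with values in $\R_+^{\K_j}$, the entries of $\omega$ are rationally independent, and every $\bar\alpha u-y_\varphi(u)$ is nondecreasing. The \emph{height} of the pattern is $h=\max\beta\cdot G$. We allow $y\equiv0$.

A \emph{fluid path at level $z>h$} is a function $x$ on a half-line $[u_0,\infty)$ with $\langle x(u)\rangle=u$. Its contents \eqref{eq:g}, with $y=y_\varphi$ for some $\varphi$, must be nonnegative and obey the visit rules. Along such a path $z-h\le\beta\cdot g\le z$, so $x(u)-\rho_{\K_j}u$ is bounded. As above, the cycle lengths lie between $(z-h)/\bar m$ and a constant. Fluid paths exist: start with all content in one queue, and end each exhaustive visit at its first zero.

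Let $n^+(z,L)$ and $n^-(z,L)$ be the largest and smallest numbers of cycle beginnings in a closed interval of length $L$, over all fluid paths at level $z$ and all phases. Since $n^+$ is subadditive in $L$, the \emph{cycle frequency}
\[
\nu(z)=\lim_{L\to\infty}n^+(z,L)/L\ \le\ \bar m/(z-h)
\]
exists. It plays the role of a rotation number.

\begin{proposition}\label{prop:rot}
The function $\nu$ is nonincreasing, and $\liminf_{L\to\infty} n^-(z,L)/L\ge\nu(z+)$. Thus, except at the jumps of $\nu$, every fluid path at level $z$ makes $\nu(z)$ cycles per unit time.
\end{proposition}

\begin{proof}
It suffices to show that, for $\tilde z>z>h$,
\begin{equation}\label{eq:comp}
n^+(\tilde z,L)\le n^-(z,L)+C
\end{equation}
with $C$ independent of $L$. Take paths $x$ and $\tilde x$ at levels $z$ and $\tilde z$, and an interval of length $L$ for each. Replacing $x(u)$ by $x(u+\sigma)-\sigma\rho_{\K_j}$ changes only the phase, so we may assume that both intervals are $[0,L]$.

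By Kronecker's theorem, a further shift of $\tilde x$ achieves $|\tilde y_k(u)-y_k(u)|<(\tilde z-z)v_k$ for all $u$ and $k$. This shift is bounded uniformly in the two phases, so it changes the count by at most a constant. Now $g_k(x)+x_k$ is nondecreasing in $x$, and $\tilde g_k>g_k$.

We claim that if $x\le\tilde x$ at the beginnings of visits to the same queue $k$, then $x'\le\tilde x'$ at the ends of these visits. For gated service,
\[
x_k'=x_k+g_k(x)\le\tilde x_k+\tilde g_k(\tilde x)=\tilde x_k'.
\]
For exhaustive service, suppose that $x_k'>\tilde x_k'$. During its visit the first path then passes through a point $x''\le\tilde x'$ with $x_k''=\tilde x_k'$. This gives $0\le g_k(x'')<\tilde g_k(\tilde x')=0$, a contradiction.

Both paths stay at a bounded distance from $\rho_{\K_j}u$, and $\rho>0$. So within a bounded time there is a cycle beginning at which $\tilde x$ dominates the value of $x$ at its own first cycle beginning after $0$. By the claim, this order persists at corresponding later cycle beginnings. Since time equals $\langle x\rangle$, each of them occurs no later for $x$ than for $\tilde x$. This proves \eqref{eq:comp}.
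\end{proof}

\subsection{The workload limit}

The limit equation for station $j$ involves a linear function $h_j(z)=\sum_{i<j}\kappa_{j,i}z_i$ with $\kappa_{j,i}\ge0$, and a function $\nu_j$ of $z_1,\dots,z_j$. It reads
\begin{equation}\label{eq:sde}
dZ_j=dX_j+\big(r_j\nu_j(Z)-\theta_j\big)\,dt+dL_j,\qquad Z_j\ge h_j(Z).
\end{equation}
Here $L_j$ is continuous and nondecreasing, and increases only when $Z_j=h_j(Z)$. We require $Z_j(0)=0$ in the transient regime, and $Z_j(t)=o(|t|)$ as $t\to-\infty$ in the steady-state regime.

Let $\mathcal D_j=\{z\in\R^j:z_i>h_i(z)\text{ for all }i\le j\}$. We shall prove the following statement by induction, with $P(0)$ empty.
\begin{quote}
$P(j)$: Almost surely $Z^\e_{\le j}$ converges to the unique solution $Z_{\le j}$ of the first $j$ equations \eqref{eq:sde}. This solution is adapted to the increments of $X$. It spends zero time outside $\mathcal D_j$, and zero time in any given Lebesgue null set.
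\end{quote}
For the induction step we need a linear $h_j$ as above and a set of \emph{regular} points, of full measure in $\mathcal D_{j-1}$. To each regular point $z_{<j}$ there must belong a pattern of height $h_j(z)$. Its cycle frequency at level $z_j$ defines $\nu_j(z)$, which must be Lebesgue measurable. Finally, two conditions must hold almost surely.
\begin{enumerate}
\item[(A)] $\limsup Y_j^\e(s_\e)\le h_j(Z(s))$ whenever $s_\e\to s\in\II$.
\item[(B)] If $Z_{<j}(s)$ is regular, then in every local limit at $s$ the function $y$ belongs to the pattern of $Z_{<j}(s)$.
\end{enumerate}

\begin{proposition}\label{prop:step}
Under these conditions, $P(j-1)$ implies $P(j)$.
\end{proposition}

\begin{proof}
Write $h(s)=h_j(Z(s))$. This function is continuous, and by $P(j-1)$ the point $Z_{<j}(s)$ is regular for almost every $s$.

\emph{Step 1: continuity.} By Helly's theorem, every subsequence has a further subsequence along which $Z_j^\e$ and $K_j^\e$ converge pointwise, to $Z_j$ and $K_j$ say. Let $s$ be a regular time at which $K_j$ is continuous. Then $Z_j^\e(s+\e u)\to Z_j(s)$ for all $u$. Since $Z_j^\e\ge Y_j^\e$, condition (B) gives $Z_j(s)\ge\sup_u\beta\cdot y_\varphi(u)=h(s)$. Such times are dense, so $Z_j(s-)\ge h(s)$ for every $s$. In the transient regime we put $Z_j(0-)=0=h(0)$.

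Suppose that $Z_j$ has a jump at $s$, necessarily upward, of size $3x$. The jumps of $Z^\e_j$ vanish in the limit. So there are intervals shrinking to $s$ on which $Z_j^\e$ rises by $x-o(1)$ while staying above $Z_j(s-)+x$. By (A), $V_j^\e\ge x/2$ on these intervals for small $\e$. But then \eqref{eq:Z} and \eqref{eq:count} show that the rise tends to zero. Hence $K_j$ is continuous, the convergence is locally uniform, and $Z_j\ge h$.

\emph{Step 2: the drift.} Near a time $s$ with $Z_j(s)>h(s)$, condition (A) keeps $V^\e_j$ away from zero. By \eqref{eq:count}, $K_j$ is Lipschitz there and its increments are the limits of those of $r_jN_j^\e$.

Let $s$ also be regular, put $z=Z_j(s)$, and fix $L>1$. For small $\e$, every window of fast length $L$ close enough to $s$ contains between $n^-(z,L-1)$ and $n^+(z,L+1)$ cycle beginnings. Otherwise a sequence of exceptional windows would have a local limit at $s$ that violates the definition of $n^\pm$, although it is a fluid path by (B). Sum over consecutive windows and let $L\to\infty$. Proposition \ref{prop:rot} gives
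\begin{equation}\label{eq:incl}
r_j\nu_j(Z_{<j},Z_j+)\le K_j'\le r_j\nu_j(Z_{<j},Z_j-)\qquad\text{a.e.\ on }\{Z_j>h\}.
\end{equation}

\emph{Step 3: uniqueness.} Call a continuous function $Z_j\ge h$ \emph{admissible} if it satisfies the initial or growth condition, and if $K_j=Z_j-X_j+\theta_jt$ is nondecreasing, is locally Lipschitz on $\{Z_j>h\}$, and satisfies \eqref{eq:incl}. The limits of Step 1 are admissible, and so are all solutions of \eqref{eq:sde}.

First, almost surely, $\{Z_j=h\}$ is a null set for every admissible $Z_j$. Indeed, $Z_j-h=B+F$, where $B=X_j-h_j(X)$ is a nondegenerate Brownian motion and $F$ has locally bounded variation. Almost every $t$ in $\{Z_j=h\}$ is a density point of this set at which $F$ is differentiable. At such a $t$, the fraction of $a\in(0,\delta)$ with $|B(t+a)-B(t)|\le a^{2/3}$ tends to one as $\delta\to0$. For fixed $t$, however, the expectation of this fraction tends to zero. By Fatou's lemma and Fubini's theorem, almost surely the set of $t$ where the fraction tends to one is null.

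Now let $Z_j$ and $\tilde Z_j$ be admissible. On an interval where $Z_j>\tilde Z_j$, the function $K_j$ is locally Lipschitz. Moreover $K_j'\le\tilde K_j'$ almost everywhere there, by \eqref{eq:incl} and the monotonicity of $\nu_j$. So $Z_j-\tilde Z_j$ cannot increase while it is positive. This proves uniqueness in the transient regime.

In the steady-state regime, suppose that $Z_j(t)-\tilde Z_j(t)=d>0$. Then $Z_j-h\ge d$, and hence $K_j'\le r_j\bar m/d$, on all of $(-\infty,t]$. The proof of Proposition \ref{prop:bounds}(b) applies to admissible functions, with $Z_j-h$ and $h$ in place of $V_j^\e$ and $Y_j^\e$; the growth condition ensures that the last time with $Z_j-h<x$ exists. With the time origin moved to $s$, and $\Phi$ enlarged if necessary, it gives
\[
Z_j(s)\le\Phi(H(s)),\qquad H(s)=\sup_{u\ge0}\frac{\|X(s-u)-X(s)\|}{(1+u)^{3/4}} .
\]
Therefore, for all $s\le t-1$,
\[
0\le Z_j(s+1)\le\Phi(H(s))+X_j(s+1)-X_j(s)+r_j\bar m/d .
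\]
The Gaussian increment is independent of $H(s)$. By ergodicity of Brownian increments, the right-hand side is almost surely unbounded below along the negative integers. This is a contradiction.

\emph{Step 4: the equation.} By Step 3 the whole sequence $Z^\e_j$ converges. The uniqueness argument works on every $\II\cap(-\infty,t]$, so the limit is adapted to the increments of $X$. It spends zero time outside $\mathcal D_j$.

While $Z_{\le j}$ stays in a compact subset of $\mathcal D_j$, it is a nondegenerate Brownian motion with bounded adapted drift. Let $\mathcal N\subset\R^j$ be a null set. By Girsanov's theorem, for $s<t$ there is probability zero that $Z_{\le j}$ stays in a given such compact set during $[s,t]$ and ends in $\mathcal N$. A countable union and Fubini's theorem show that zero time is spent in $\mathcal N$.

The set where $\nu_j$ jumps in $z_j$ is null, since its sections are countable. So \eqref{eq:incl} becomes $K_j'=r_j\nu_j(Z)$, which is \eqref{eq:sde}.
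\end{proof}

The values of $\nu_j$ at its jumps play no role. In the steady-state regime, uniqueness also shows that the solution commutes with time shifts of $X$. It is therefore stationary.

\section{Two-layer networks}\label{sec:layer}

A station is a \emph{source} if it receives no customers from other stations. A network has \emph{two layers} if only sources send customers to other stations. We number the sources first.

For a source $i$ we have $Y_i=0$, so (A) and (B) hold with $h_i=0$ and $y\equiv0$. The next proof uses stochastic matrices in the manner of Jennings \cite{J10}.

\begin{proposition}\label{prop:source}
For every source $i$ there are a constant $\delta_i>0$ and a continuous $1$-periodic function $q_i^*$ with the following property. On the time axis $\R$, the contents that obey the visit rules at level $z>0$ are exactly the functions $zq_i^*(\varphi+\delta_iu/z)$. Their cycle length is $z/\delta_i$, and $\nu_i(z)=\delta_i/z_i$.
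\end{proposition}

\begin{proof}
During a visit to an exhaustive queue $k$, its content falls at rate $1-\alpha_k-\Pi_{k,k}$. This rate is positive, because $\alpha_k\le(1-\Pi_{k,k})\rho_k$ and $\rho_k<1$. So each visit acts on the contents by a nonnegative linear map that preserves $\beta\cdot q$.

Begin the cycle at a queue $k$ with $\alpha_k>0$, and let $M$ be the map of one cycle. Row $k$ of $M$ is strictly positive. Indeed, for any nonzero initial contents, queue $k$ collects external input for a positive time. This time is the whole cycle if $k$ is gated, and the remaining visits if $k$ is exhaustive.

Thus $(\beta_lM_{l,l'}/\beta_{l'})$ is a column-stochastic matrix with a positive row. Consequently $M$ is a strict contraction of the simplex $\{q\ge0:\beta\cdot q=z\}$ in the $\beta$-weighted $\ell^1$ norm. Its only two-sided orbit is its fixed point. Linearity gives the dependence on $z$, and Proposition \ref{prop:rot} gives $\nu_i$.
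\end{proof}

For a station $j$ that is not a source, and a source $i$, put
\begin{equation}\label{eq:kappa}
\psi_{j,i}(\varphi)=\sum_{k\in\K_i}m_{j,k}\,q^*_{i,k}(\varphi),\qquad \kappa_{j,i}=\max_\varphi\psi_{j,i}(\varphi).
\end{equation}
All other $\psi_{j,i}$ and $\kappa_{j,i}$ are zero. Call $z$ regular if its source coordinates are positive and the numbers $\delta_i/z_i$ are rationally independent. Substituting the source contents $z_iq_i^*(\varphi_i+\delta_iu/z_i)$ in the definition of $y$ gives a pattern, with one phase per source and height $h_j(z)=\sum_i\kappa_{j,i}z_i$. Let $\nu_j$ be its cycle frequency. Limits of fluid paths obey the visit rules, so $n^+$ is upper semicontinuous in $z$ and $\nu_j$ is measurable.

Let $U^\e$ be the vector consisting of all $V_j^\e$ and the scaled contents of all source queues. Its fluid counterpart $U(z,\varphi)$ has components $z_j-\sum_iz_i\psi_{j,i}(\varphi_i)$ and $z_iq^*_i(\varphi_i)$.

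\begin{theorem}\label{thm:layer}
For every two-layer network, and in both regimes, $Z^\e\Rightarrow Z$. Here $Z$ is the pathwise unique solution of \eqref{eq:sde} with the above $h_j$ and $\nu_j$. In the steady-state regime $Z$ is stationary. Jointly with this convergence, for bounded continuous $f$ and $a<b$ in $\II$,
\[
\int_a^bf(U^\e(t))\,dt\ \Rightarrow\ \int_a^b\!\int f\big(U(Z(t),\varphi)\big)\,d\varphi\,dt,
\]
where $d\varphi$ is the uniform distribution on the torus of phases.
\end{theorem}

\begin{proof}
Proposition \ref{prop:step} applies to the sources. In a local limit at $s$, the contents of source $i$ vanish if $Z_i(s)=0$, and are given by Proposition \ref{prop:source} otherwise. This gives (A) and (B) for the other stations. At $s=0$ in the transient regime, (A) follows from $Y_j\le\bar m\sum_{i<j}Z_i$. Almost every point is regular, so $P(J)$ follows by induction.

For the last claim, put $A^\e_L(s)=L^{-1}\int_0^Lf(U^\e(s+\e u))\,du$. The integral on the left differs from $\int_a^bA_L^\e(s)\,ds$ by $O(\e L)$. For almost every $s$, each limit point of $A_L^\e(s)$ is an average of $f(U(Z(s),\cdot))$ along a segment of length $L$ of an irrational flow on the torus. By Weyl's theorem these averages tend to the integral over the torus as $L\to\infty$, uniformly in the phase. Apply Fatou's lemma to the absolute difference as $\e\to0$, and then let $L\to\infty$.
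\end{proof}

\section{Stations in tandem}\label{sec:line}

We turn to the model of Reiman and Wein. Two classes $k=1,2$ arrive at station $1$ and pass through stations $1,\dots,J$ in this order. Each station has one exhaustive queue per class. The service requirement $B_{j,k}$ of class $k$ at station $j$ has mean $b_k$ for every $j$, but its distribution may depend on $j$. We write $\rho_k=\lambda_kb_k$, so that $\rho_1+\rho_2=1$, and $k'=3-k$.

In this model $Y_j=Z_{j-1}$, with $Z_0=0$. Hence (A) holds with $h_j(z)=z_{j-1}$.

\subsection{Periodic orbits}

Put $w_j=z_j-z_{j-1}$ and $c_1=w_1/(\rho_1\rho_2)$. For $j\ge2$ define
\begin{equation}\label{eq:c}
n_{j,k}=\Big\lceil\frac{w_j}{\rho_{k'}c_{j-1}}\Big\rceil,\qquad
d_{j,k}=w_j-(n_{j,k}-1)\rho_{k'}c_{j-1},\qquad
c_j=(n_{j,1}+n_{j,2}-1)\,c_{j-1}.
\end{equation}
Call $z_{\le j}$ regular if $w_1,\dots,w_j>0$ and no $w_i$ with $2\le i\le j$ is an integer multiple of $\rho_1c_{i-1}$ or $\rho_2c_{i-1}$. The regular points form an open set of full measure in $\mathcal D_j$. In this subsection $z_{\le j}$ is regular.

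On its periodic orbit, station $1$ serves the two classes alternately for times $\rho_kc_1$. Suppose that station $j-1$ serves them alternately for times $\rho_kc_{j-1}$, and call these intervals \emph{$k$-blocks}. During a $k$-block, station $j$ receives class-$k$ fluid at unit rate, and its total content is always $w_j$.

A visit of server $j$ to class $k$ therefore begins with content $w_j$ in that queue. This content is constant during $k$-blocks and falls at unit rate during $k'$-blocks. It cannot become negative, so the visit must end if it reaches zero inside a $k'$-block. Two facts follow.
\begin{enumerate}
\item[(F1)] If a visit to $k'$ ends in a closed $k$-block, the next visit ends at time $d_{j,k}$ after the start of the $n_{j,k}$th subsequent $k'$-block. This is an interior point of that block. We call such an end \emph{locked}.
\item[(F2)] If a visit to $k$ ends in the interior of a $k$-block, and the next visit ends in the interior of a $k'$-block, then the former ends at time $o_{j,k}=\rho_kc_{j-1}-d_{j,k'}>0$ after the start of its block.
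\end{enumerate}
For (F2), note that the content of class $k'$ must reach zero exactly at the end of a $k$-block.

By (F1), a locked end is followed by a locked end. Two such visits advance time by $2(n_{j,1}+n_{j,2}-1)$ blocks, which is $c_j$. By flow balance they last $\rho_1c_j$ and $\rho_2c_j$, so the construction can be continued at the next station.

We call the result the \emph{locked orbit} of stations $1,\dots,j$. It has period $c_j$. It is unique up to a time shift, because the choices at station $j$ differ by multiples of the upstream period $c_{j-1}$.

Fact (F2) describes another periodic solution of the visit rules, in which every visit continues for a while at zero content. The visit rules alone cannot exclude it.

\subsection{Selection of the locked orbit}

\begin{proposition}\label{prop:lock}
For every $j$, statement $P(j)$ holds with $h_j(z)=z_{j-1}$ and $\nu_j=1/c_j$. Almost surely, whenever $Z_{\le j}(s)$ is regular, every local limit at $s$ follows the locked orbit at stations $1,\dots,j$.
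\end{proposition}

\begin{proof}
For $j=1$ this follows from Propositions \ref{prop:step} and \ref{prop:source}. Assume it for $j-1$. Then (B) holds with a periodic pattern. The locked orbit is a fluid path, and $c_j$ is locally constant in $z_j$ at regular points. So $\nu_j=1/c_j$ there by Proposition \ref{prop:rot}, and Proposition \ref{prop:step} gives $P(j)$.

In the stochastic network, call the end of a visit of server $j$ to a class \emph{good} if server $j-1$ is visiting the other class at that moment.

\emph{Step 1: good ends persist.} On a compact interval of regular times, for all small $\e$, every good end is followed by a good end. Otherwise take a local limit centred at a sequence of exceptions. In that limit the first end lies in a closed block of the other class. By (F1) the next end lies in the interior of a block of the other class, so it is good for small $\e$. This is a contradiction.

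\emph{Step 2: random walks.} Since $\Gamma$ is nonsingular,
\[
\Var\big(X_j(1)-X_{j-1}(1)\big)=\sum_k\lambda_k\big(\Var B_{j-1,k}+\Var B_{j,k}\big)>0 .
\]
Fix a class $k$ whose term is positive. For rational $s$ in the interior of $\II$ and $l\ge1$, let $\sigma$ be the beginning of the $l$th visit of server $j-1$ to class $k$ after scaled time $s$. Number the class-$k$ customers who start service at station $j-1$ from $\sigma$ on as $1,2,\dots$. Let $B_n'$ and $B_n''$ be their service durations at stations $j-1$ and $j$, and put
\[
S_n=\sum_{i\le n+1}B_i'-\sum_{i\le n}B_i'',\qquad n\ge0 .
\]
This random walk is independent of the history up to $\sigma$, and hence of $Z^\e(s)$. Its mean step is $O(\e)$. Thus $\sqrt\e\,S_{\lfloor u/(\e b_k)\rfloor}$ converges weakly to a driftless nondegenerate Brownian motion $S^*(u)$.

We include all these rescaled walks and the variables $Z^\e(s)$, for all $j$, $l$ and rational $s$, in the Skorokhod representation of Section \ref{sec:one}. Each $S^*$ is then independent of the corresponding $Z_{\le j}(s)$. A Brownian motion is almost surely below its running maximum at a fixed positive time. So, almost surely, for all $l$ and all rational $s$ with $Z_{\le j}(s)$ regular,
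\begin{equation}\label{eq:record}
S^*(o_{j,k})<\max_{u\le o_{j,k}}S^*(u),
\end{equation}
where $o_{j,k}$ is evaluated at $Z_{\le j}(s)$.

\emph{Step 3: a good end occurs.} Let $s$ be rational with $Z_{\le j}(s)$ regular. We claim that, for small $\e$, one of the first five visit ends of server $j$ after $s$ is good. Suppose not, and take a local limit along the exceptions with $s_\e=s$.

By (F1), each of the first four ends lies in the interior of a block of the class just served. The second or the third of them ends a visit to class $k$. By (F2) this happens at time $o_{j,k}$ after the start of a $k$-block. That block begins after $s$, while the visit is already in progress. Along a subsequence it corresponds to a fixed index $l$ in Step 2.

Let $x$ be the time server $j$ needs to clear the class-$k$ work that it holds at $\sigma$. As long as the two visits last, customer $n+1$ reaches station $j$ at time $\sigma+\sum_{i\le n+1}B'_i$, and the work ahead of this customer is finished at time $\sigma+x+\sum_{i\le n}B_i''$. So the visit of server $j$ ends at the first $n$ at which $S_n$ passes $x$. In particular $S_n=\max_{i\le n}S_i$ for this $n$.

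The increments of the noise vanish, so $\e b_kn\to o_{j,k}$. Hence $S^*$ equals its running maximum at $o_{j,k}$, contradicting \eqref{eq:record}.

\emph{Step 4: conclusion.} Let $s$ be any regular time. Choose a rational $s_0<s$ such that $[s_0,s]$ lies in an open interval of regular times. By Steps 3 and 1, all visit ends in a neighbourhood of $s$ are good for small $\e$. In any local limit at $s$, each visit thus ends in a closed block of the other class. By (F1), all ends are locked.
\end{proof}

\subsection{Sojourn times}

On the locked orbit, the last fluid served in a visit of server $j\ge2$ to class $k$ is the last fluid of an upstream $k$-block. It spends time $d_{j,k}$ at station $j$. At station $1$ the last fluid of a visit does not wait. So the last fluid of a visit at station $J$ has total sojourn time $\sum_{j=2}^Jd_{j,k}$.

That visit has length $\rho_kc_J$ and serves the external arrivals of an interval of length $c_J$. Over these arrivals the sojourn time decreases linearly, by $\rho_{k'}c_J$ in total. The sojourn time of class-$k$ fluid is therefore distributed as
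\begin{equation}\label{eq:W}
\mathcal W_k(z)=\sum_{j=2}^Jd_{j,k}(z)+\Upsilon\rho_{k'}c_J(z),
\end{equation}
where $\Upsilon$ is uniform on $[0,1]$.

Let $W_{k,n}$ be the total sojourn time of the $n$th class-$k$ customer. For $a<b$ in $\II$, let $\mathcal A_k^\e$ be the set of class-$k$ customers who arrive during the scaled interval $(a,b]$.

\begin{theorem}\label{thm:line}
For a line of any length $J$, the following limits hold jointly, in both regimes and for all bounded continuous $f$.
\begin{enumerate}
\item[(a)] $Z^\e\Rightarrow Z$, the pathwise unique solution of
\[
dZ_j=dX_j+\Big(\frac{r_j}{c_j(Z)}-\theta_j\Big)dt+dL_j,\qquad 0\le Z_1\le\dots\le Z_J,
\]
where $L_j$ increases only when $Z_j=Z_{j-1}$, under the initial or growth condition of \eqref{eq:sde}.
\item[(b)] $\int_a^bf(q^\e(t))\,dt\Rightarrow\int_a^b\bar f(Z(t))\,dt$, where $\bar f(z)$ is the time average of $f$ over the locked orbit with workloads $z$.
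\item[(c)] $\displaystyle\e^2\sum_{n\in\mathcal A_k^\e}f(\e W_{k,n})\Rightarrow\lambda_k\int_a^b\E_\Upsilon f\big(\mathcal W_k(Z(t))\big)\,dt$.
\end{enumerate}
In the steady-state regime $Z$ is stationary. The scaled sojourn time of an arbitrary class-$k$ customer then converges in distribution to $\mathcal W_k(Z(0))$, with $\Upsilon$ independent of $Z(0)$. Precisely,
\[
\frac{\E\sum_{n\in\mathcal A_k^\e}f(\e W_{k,n})}{\E|\mathcal A_k^\e|}\to\E f\big(\mathcal W_k(Z(0))\big).
\]
\end{theorem}

\begin{proof}
Part (a) is $P(J)$. Almost every time is regular, so (b) follows from Proposition \ref{prop:lock} by the window argument in the proof of Theorem \ref{thm:layer}.

For (c), let $A_L^\e(s)$ be $\e/L$ times the sum of $f(\e W_{k,n})$ over the class-$k$ arrivals in $(s,s+\e L]$. For small $\e$ these quantities are bounded uniformly in $s\in[a,b]$, and their integral over $[a,b]$ differs from the left-hand side of (c) by $O(\e L)$.

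Customers of one class do not overtake each other. Their sojourn times are therefore the horizontal distances between the cumulative arrival and departure curves. At a regular $s$, these curves converge along subsequences to those of the locked orbit. The distances then converge too, except at the finitely many levels in the window where the limiting departure curve is flat.

By periodicity, every limit point of $A_L^\e(s)$ is within $C(s)/L$ of $\lambda_k\E_\Upsilon f(\mathcal W_k(Z(s)))$. Fatou's lemma and $L\to\infty$ give (c). Finally, $\e^2|\mathcal A_k^\e|\to\lambda_k(b-a)$ in $L^1$, so we may take expectations.
\end{proof}

\section{Applicability of the results}\label{sec:ex}

\paragraph{Example 1: two stations with equal loads.}
Take $J=2$ and $\rho_1=\rho_2=\frac12$ in Theorem \ref{thm:line}, and put $n=\lceil w_2/(2w_1)\rceil$. Then $c_1=4w_1$ and $c_2=4(2n-1)w_1$. Given the workloads, the sojourn time is uniform on
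\[
\big[\,w_2-2(n-1)w_1,\ w_2+2nw_1\,\big].
\]
Switch-overs contribute $r_2/(4(2n-1)w_1)$ to the drift of $Z_2$. For an isolated station the contribution would be $r_2/(4w_2)$, which blows up as $w_2\downarrow0$. In the line it stays bounded for fixed $w_1$, because the second server cannot cycle faster than the first.

\paragraph{Example 2: two stations with unequal loads.}
This is the exhaustive network of Jennings \cite{J08}, with exhaustive service at the second station and with switch-over times added. Let the class loads be $\rho_k$ at station $1$ and $\sigma_k$ at station $2$, with $\sigma_1>\rho_1$. By \eqref{eq:kappa} the state space is the wedge $z_2\ge(\sigma_1/\rho_1)z_1\ge0$.

Start at the beginning of a $1$-block, with all content $w=z_2-(\sigma_1/\rho_1)z_1$ of station $2$ in class $2$. Let $A_2(t)$ be the cumulative class-$2$ input. It has slope $0$ in $1$-blocks and slope $\sigma_2/\rho_2<1$ in $2$-blocks. Class $2$ is emptied at the time $t_1$ that solves $t_1-A_2(t_1)=w$. Class $1$ is then emptied in the $n$th $2$-block, where $n=\lceil t_1/(\sigma_2c_1)\rceil$. At the end of that block the initial state recurs. Apart from its jumps, therefore,
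\[
\nu_2(z)=\frac{1}{c_1\lceil t_1/(\sigma_2c_1)\rceil},\qquad c_1=\frac{z_1}{\rho_1\rho_2}.
\]
For $r_1=r_2=0$, Theorem \ref{thm:layer} gives a Brownian motion in a wedge, as in \cite{J08}.

\paragraph{Example 3: three classes.}
Let three classes of load $\frac13$ pass through two exhaustive stations with the same cyclic order and the same mean service requirements. The first cycle has length $3z_1$ and consists of three blocks of length $z_1$. For $3z_1<z_2<4z_1$, the second station has a periodic fluid path whose visits serve three and two blocks alternately. Hence $\nu_2(z)=2/(15z_1)$, and the second server makes two cycles for every five of the first. With more than two classes, the ratio of the cycle lengths need not be an integer.

\section{Discussion and further research}\label{sec:disc}

\paragraph{Method.}
Several ingredients are borrowed. Looking at short windows on a faster time scale is the device of Bramson \cite{Bramson}. Sample-path monotonicity has a long history in polling; see \cite{LSB,Massoulie}. Rotation numbers of quasi-periodically forced systems go back to Herman \cite{Herman} and to Johnson and Moser \cite{JM}. The steady-state bound follows Loynes \cite{Loynes}, and the approximate non-differentiability of Brownian motion is classical \cite{GH}. What is new is the use of a monotone rotation number as the drift of the limit, which makes convergence of the fluid model unnecessary, and the selection of the locked orbit in Proposition \ref{prop:lock}.

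\paragraph{Applicability.}
Theorem \ref{thm:layer} says nothing about individual queues in the second layer. There the fluid orbit need not be determined by the workloads. For example, let a source have four exhaustive queues with loads $\frac16,\frac13,\frac16,\frac13$ and cycle length $c_1$. Send the odd queues to one exhaustive queue of a second station and the even queues to another, with unchanged mean service requirements. The second station then sees blocks as in Section \ref{sec:line}, with period $c_1/2$. For $c_1/6<w_2<c_1/3$, formula \eqref{eq:c} gives it a cycle of length $c_1$. It can thus lock to the source in two different ways, half a cycle apart.

\paragraph{Further research.}
We have not treated general networks with three or more layers, nor feedback between stations. The last example suggests that a third station can be affected by which orbit was selected in the past, so that the limiting workload need not be Markov. For longer two-class lines with unequal loads, the barrier $h_j$ appears to be discontinuous, which would produce jumps in the limit. We have proved neither statement. It would also be useful to compute the stationary law in Theorem \ref{thm:line}, since \eqref{eq:W} would then give explicit approximations of sojourn-time distributions.

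\end{document}
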